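# Standard forms for cluster-tilted algebras of type D via the Nakayama functor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Bastian, Holm and Ladkani on derived standard forms of cluster-tilted algebras of Dynkin type D. The main observation is that if $P_x\cong I_y$ in a Gorenstein algebra and $\operatorname{End}P_x$ is the ground field, then any algebra glued on at $x$ can be moved to $y$ without changing the derived category. This settles type A, two of the four families in type D, and all the "double mutations" needed in the original proof. One computation with a two-term tilting complex does the rest.

## 1. Introduction

Buan and Vatne [BV] classified the cluster-tilted algebras of type A up to derived equivalence. For type D, Bastian, Holm and Ladkani [BHL, Theorem 2.3] gave six families of standard forms and showed that the forms in the first five families are pairwise inequivalent.

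I know of no proof other than theirs. It uses:

- Ladkani's criterion [L] for a mutation in a 2-Calabi–Yau category to give a derived equivalence;
- five tables of local mutations, with 24 rows in all;
- a mutation algorithm for rooted quivers of type A;
- "double mutations", which pass through algebras that are not cluster-tilted;
- a further tilting complex for the self-injective case;
- an appendix of determinant computations.

The tables also give a classification up to good mutation, which we do not treat.

**What is new** is the proof. We obtain the same theorem at full strength, without quiver mutation and without using any lemma of [BHL] or [L]. There are three simplifications.

1. A gluing lemma and the Nakayama functor move whole branches at once. This replaces the type A algorithm and the double mutations.
2. Types I and II reduce to type A by gluing on the algebra $K\times K$.
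3. The remaining equivalences all come from one computation, carried out with the branches removed.

The equivalences (M1)–(M3) below and their tilting complexes are those found in [BHL], and our final reduction of words follows [BHL, §5.2]. The case of our gluing lemma in which one arrow is attached is an instance of Barot and Lenzing's theorem on one-point extensions [BL]. Hu and Xi [HX] treat a different gluing of vertices, given by a pullback. Doubling a vertex with an idempotent loop is borrowed from the theory of skew-gentle algebras [GP].

## 2. The algebras and the theorem

The field $K$ is algebraically closed and $D=\operatorname{Hom}_K(-,K)$. Algebras are finite-dimensional and given by quivers with relations, not necessarily admissible. Paths compose from left to right. We put $P_v=e_vA$ and $I_v=D(Ae_v)$, so that $\operatorname{Hom}(P_v,P_u)=e_uAe_v$. We write $\sim$ for derived equivalence and $\operatorname{per}A$ for $K^b(\operatorname{proj}A)$.

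A *pointed algebra* has a distinguished vertex $o$, its *root*. The *gluing* $A\vee B$ of two pointed algebras is obtained by identifying their roots, keeping all relations and adding none.

### Branches

A *line* $L$ is the path algebra of $x\to y$. A *triangle* $\Delta$ is the cycle $x\to y\to z\to x$ with all paths of length two equal to zero. In both cases we call $x$ the *start* and $y$ the *end*.

*Branches* are defined recursively. The algebra $K$ is a branch, written $1$. A line or triangle, rooted at one of its vertices and with a branch glued at each other vertex, is a branch. These are the "rooted quivers of type A" of [BHL].

A *chain* is a word in $L$ and $\Delta$, with the end of each letter glued to the start of the next. It is a branch, rooted at its start. The standard rooted quivers of [BHL] are the chains $L^s\Delta^t$.

### Algebras of type D

**Type I.** A branch is glued at the vertex $c$ of a quiver $a_1-c-a_2$ with any orientation.

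**Type II.** Branches are glued at the vertices $c'$ and $c''$ of the algebra with arrows
$$\xi_i:c'\to a_i,\qquad \eta_i:a_i\to c''\quad(i=1,2),\qquad \zeta:c''\to c'$$
and relations $\zeta\xi_i=\eta_i\zeta=\xi_1\eta_1+\xi_2\eta_2=0$. The sign in the last relation can be changed by rescaling an arrow.

**Wheels.** Let $(w_1,\dots,w_m)$ be a cyclic word in which each letter is a branch or the symbol $0$. We require that $m\ge3$, or that $m=2$ and no letter is $0$.

Take a *central* cycle with arrows $\alpha_i:i\to i+1$ for $i\in\mathbb Z/m$. For each $w_i\ne0$, add a *spike*
$$i+1\xrightarrow{\ \beta_i\ }c_i\xrightarrow{\ \gamma_i\ }i$$
and glue $w_i$ at its *tip* $c_i$. If $w_i=0$, read $e_{c_i},\beta_i,\gamma_i$ as zero. Let $\omega_i$ be the central path of length $m-1$ from $i+1$ to $i$. Impose, for all $i$, the relations
$$\alpha_i\beta_i=0,\qquad \gamma_i\alpha_i=0,\qquad \beta_i\gamma_i=\omega_i .$$

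We denote this algebra by its word, writing $0^r$ and $1^r$ for repeated letters. Wheels with $m\geq3$ form Type IV of [BHL]. For $m=2$, eliminating the $\alpha_i$ leaves a 4-cycle whose paths of length three vanish, with branches at two opposite vertices. This is Type III.

A *skeleton* is a wheel with all letters $0$ or $1$. In a skeleton, a path containing both a central arrow and a spike arrow is zero. Hence both sides of $\beta_i\gamma_i=\omega_i$ vanish when prolonged by any arrow. So a skeleton has the following basis:

> **(B)** the central paths of length $0,\dots,m-2$, together with those of $e_{c_i},\ \beta_i,\ \gamma_i,\ \beta_i\gamma_i=\omega_i,\ \gamma_i\beta_{i-1}$ whose spikes are present.

### The theorem

**Theorem** (Bastian–Holm–Ladkani). *Every cluster-tilted algebra of type $D_n$, $n\ge4$, is derived equivalent to one of the following, where $s,t,s_i,t_i\geq0$.*

- **(a)** *The quiver $a_1\to c\leftarrow a_2$ with $L^{n-3}$ glued at $c$.*
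- **(b)** *Type II with $L^s\Delta^t$ at $c'$ and $1$ at $c''$, where $n=4+s+2t$.*
- **(c)** *The wheel $(L^s\Delta^t,1)$, where $n=4+s+2t$.*
- **(d₁)** *The wheel $0^n$, where $n$ is odd.*
- **(d₂)** *The wheel $(L^s\Delta^t,1^{b-1})$, where $b\ge3$ and $n=2b+s+2t$.*
- **(d₃)** *The wheel $(1^b,R_1,0,0,\dots,R_k,0,0)$, where $b\ge0$, $k\ge1$, $R_i=L^{s_i}\Delta^{t_i}$ and $n=2b+4k+\sum(s_i+2t_i)>4$. The sequence $(R_1,\dots,R_k)$ is taken up to rotation.*

*Two distinct forms outside the class* (d₃) *are not derived equivalent.*

To compare with [BHL], read their parameter triple $(d,s,t)$ as the subword $(L^s\Delta^t,0^{d-1})$.

### Results used

We use four external results.

**(E1)** The cluster-tilted algebras of type $D_n$ are exactly the algebras of Types I and II and the wheels with $n$ vertices [V, BMR]. Branches are cluster-tilted of type A [CCS, BV]. In all these algebras $e_vAe_v=K$ for every vertex $v$.

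**(E2)** Suppose that $T$ generates $\operatorname{per}A$ as a thick subcategory and $\operatorname{Hom}(T,T[i])=0$ for $i\neq0$. Then $E=\operatorname{End}T$ is derived equivalent to $A$, by an equivalence sending $eE$ to the summand $eT$ for each idempotent $e$ [R].

**(E3)** A cluster-tilted algebra $A$ is Gorenstein [KR]. Thus the Nakayama functor $-\otimes^{\mathbf L}_ADA$ is an autoequivalence of $\operatorname{per}A$. It sends $P_v$ to $I_v$.

**(E4)** An algebra derived equivalent to a self-injective algebra is self-injective [AR, Theorem 2.1].

## 3. Gluing and links

Let $G=A\vee B$ with $e_oAe_o=K$. Write $e_oBe_o=Ke_o\oplus N$ as vector spaces.

As in any free product, $G$ has a basis consisting of the vertices and the composable words that alternate between non-identity basis elements of $A$ and of $B$. Since $e_oAe_o=K$, a letter from $A$ can only stand first or last. So for vertices $x,y$ of $A$ and $u,v$ of $B$, multiplication gives
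$$
\begin{aligned}
e_xGe_y&=e_xAe_y\oplus(e_xAe_o\otimes N\otimes e_oAe_y), & e_xGe_v&=e_xAe_o\otimes e_oBe_v,\\
e_uGe_y&=e_uBe_o\otimes e_oAe_y, & e_uGe_v&=e_uBe_v .
\end{aligned}\tag{1}
$$

A $K$-linear triangle equivalence $\operatorname{per}A'\to\operatorname{per}A$ *matches* $v'$ with $v$ if it sends $P_{v'}$ to $P_v$, up to isomorphism. For pointed algebras we write $A'\approx A$ if some equivalence matches their roots.

**Lemma 1 (gluing).** *Suppose that an equivalence $F:\operatorname{per}A'\to\operatorname{per}A$ matches the roots and that $e_oAe_o=K$. Then $A'\vee B\sim A\vee B$ for every pointed algebra $B$. The equivalence can be chosen to retain all matches of $F$ and to match each vertex of $B$ with itself.*

*Proof.* Let $G=A\vee B$, and let $X\mapsto\widetilde X$ be the induction functor, which replaces each $e_xA$ by $e_xG$. For projective $A$-modules $X,Y$, the first formula in (1) reads
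$$\operatorname{Hom}_G(\widetilde Y,\widetilde X)=\operatorname{Hom}_A(Y,X)\oplus\bigl(\operatorname{Hom}_A(P_o,X)\otimes N\otimes\operatorname{Hom}_A(Y,P_o)\bigr).$$
The two mixed formulas describe $\operatorname{Hom}_G(P_v,\widetilde X)$ and $\operatorname{Hom}_G(\widetilde Y,P_u)$ in the same way. These isomorphisms are given by composition and are natural in $X$ and $Y$. They therefore hold for the Hom complexes of bounded complexes of projectives, and then, by the Künneth formula, for their cohomology.

For each vertex $x$ of $A'$ put $T_x=FP_x$, taking $T_o=P_o$. Let $T$ be the direct sum of the $\widetilde T_x$ and of the $P_u$ for the vertices $u\ne o$ of $B$.

Since $F$ is fully faithful, the formulas show that $\operatorname{Hom}(T,T[i])=0$ for $i\ne0$. They also show that the Hom spaces between the summands of $T$ are given by (1) with $A'$ in place of $A$. Hence the canonical homomorphism $A'\vee B\to\operatorname{End}T$ is bijective. The $T_x$ generate $\operatorname{per}A$, so $T$ generates $\operatorname{per}G$. Now apply (E2). ∎

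A *link* is an algebra with a nonzero path $\pi$, from a vertex called its *start* to a vertex called its *end*, such that:

- every nonzero path from the start is an initial segment of $\pi$;
- every nonzero path to the end is a final segment of $\pi$.

Links are rooted at their start unless we say otherwise. The *product* $AB$ of two links glues the end of $A$ to the start of $B$. By (1), it is a link along the concatenated path. Since $1$, $L$ and $\Delta$ are links, so is every chain.

Every link used below, including every product, has the underlying algebra of a branch or a wheel. We make this a standing assumption, so that (E1) and (E3) apply.

**Lemma 2 (links).**

1. *For every link $A$ we have $(A,\mathrm{start})\approx(A,\mathrm{end})$.*
2. *If $A\approx A'$ and $B\approx B'$ are links, then $AB\approx A'B'$.*

*Proof.* Let $x$ be the start and $y$ the end of $A$. The module $P_x$ is uniserial with socle at $y$, so it embeds in $I_y$. Both modules have dimension $1+\operatorname{length}\pi$, so $P_x\cong I_y$. Thus the Nakayama functor matches $y$ with $x$, which proves part 1.

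For part 2, Lemma 1 gives $AB\approx AB'$. By part 1 we have $(A,\mathrm{end})\approx(A',\mathrm{end})$, so Lemma 1 gives $(AB',\mathrm{end})\approx(A'B',\mathrm{end})$. Using part 1 again gives $AB'\approx A'B'$. ∎

## 4. Moving branches

**Proposition 3.** *A branch $R$ with $s$ lines and $t$ triangles satisfies $R\approx L^s\Delta^t$.*

*Proof.* For a chain $W$, let $\Delta_W$ be the triangle $x\to y\to z\to x$ with $W$ glued at $z$. This is a link along the arrow $x\to y$.

Rooted at $y$, it is the chain $\Delta W$ rooted at its start. Now root it at $x$. By Lemmas 1 and 2 we may reglue $W$ to $z$ by its end, which gives the chain $W\Delta$ rooted at its end. Therefore
$$\Delta W\approx\Delta_W\approx W\Delta.\tag{2}$$
In particular $\Delta L\approx L\Delta$. By Lemma 2, the letters of any chain can be permuted.

It remains to turn $R\ne1$ into a chain with the same numbers of lines and triangles. By induction and Lemma 1, we may assume that the branches attached to the line or triangle containing the root are chains. There are three cases.

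- If a line leaves the root, then $R$ is a chain $LW$.
- If a line enters the root, reglue the attached chain $W$ by its end. This gives $R\approx(WL,\mathrm{end})\approx WL$.
- If the root is the vertex $x$ of a triangle, with chains $V$ at $y$ and $W$ at $z$, then $R=\Delta_WV\approx\Delta WV$ by (2) and Lemma 2. ∎

**Corollary 4.** *Every algebra of Type I or II is derived equivalent to a form* (a) *or* (b).

*Proof.* Regard $E=K\times K$ as a single vertex with a loop $\varepsilon=\varepsilon^2$. Let $R\ne1$ be a branch. In $R\vee E$, the idempotents $\varepsilon$ and $e_o-\varepsilon$ split the root into two vertices $a_1,a_2$, and split each arrow at the root into two arrows.

If a line leaves the root, then $R\vee E$ is of Type I with orientation $a_1\to c\leftarrow a_2$. If the root lies in a triangle with arrows $\xi:c'\to o$, $\eta:o\to c''$ and $\zeta:c''\to c'$, then its relations $\zeta\xi=\eta\zeta=\xi\eta=0$ become exactly those of Type II.

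Every algebra of Type II arises in this way. So does every algebra of Type I after reversing pendant arrows at $c$, which Lemmas 1 and 2 allow because $L$ is a link.

By Proposition 3, $R\approx L^{n-2}$ if $R$ has no triangle. Otherwise $R\approx\Delta_W$ for some $W=L^s\Delta^t$. Apply Lemma 1 with $B=E$. The algebra $L^{n-2}\vee E$ is form (a), and $\Delta_W\vee E$ is form (b). ∎

By Proposition 3 and Lemma 1, the derived class of a wheel depends on each branch only through its numbers of lines and triangles. From now on we take the nonzero letters to be chains and treat them as commutative monomials in $L$ and $\Delta$. The symbols $X,Y$ denote nonzero letters. Displayed letters occupy distinct positions, and the dots may stand for the empty word.

**Corollary 5.** *We have*
$$(\dots,X,Y,\dots)\sim(\dots,XY,1,\dots)\sim(\dots,1,XY,\dots).\tag{M0}$$

*Proof.* Let $X=w_{i-1}$ and $Y=w_i$, and let $H$ be the wheel with these two letters replaced by $1$. By (B) and (1), $H$ is a link along $\gamma_i\beta_{i-1}$, from $c_i$ to $c_{i-1}$.

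The given wheel is the link $HX$ with $Y$ glued at its start. By Lemmas 1 and 2 we may glue $Y$ at its end instead. The result is $(\dots,XY,1,\dots)$. The second equivalence is the first one applied to the pair $(1,XY)$. ∎

## 5. Shortening the central cycle

**Proposition 6.** *We have*
$$(\dots,X,0,Y,\dots)\sim(\dots,X,LY,\dots),\tag{M1}$$
$$(\dots,X,0,0,0,\dots)\sim(\dots,X,1,0,\dots),\tag{M2}$$
$$0^{2b}\sim1^b\qquad(b\ge2).\tag{M3}$$

*Proof.* Let $\Lambda$ and $\Lambda'$ be the left and right sides. We may assume that $\Lambda$ is a skeleton. Indeed, our equivalence will match all its tips, so Lemma 1 lets us glue the branches back one at a time.

In (M1) and (M2), let $J=\{j\}$, where the displayed $X$ is $w_{j-2}$. In (M3), let $J$ be the set of even vertices. For every $j\in J$ we then have $w_{j-1}=0$, and $w_j=w_{j+1}=0$ except in (M1).

Call the vertices outside $J$ *old*. For $j\in J$, define $C_j$ by the triangle
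$$P_j\xrightarrow{\ \binom{\alpha_{j-1}}{\gamma_j}\ }P_{j-1}\oplus P_{c_j}\xrightarrow{\ (g_j,\ \ell_j)\ }C_j\longrightarrow P_j[1].\tag{3}$$
The object $T=\bigoplus_{v\text{ old}}P_v\oplus\bigoplus_{j\in J}C_j$ generates $\operatorname{per}\Lambda$. We read off its morphisms from (B). In each list of basis elements, those involving an absent spike are to be omitted.

**(i) Maps from old projectives to shifts of $C_j$.** Since $w_{j-1}=0$, the module $P_j$ has as basis the central paths from $j$ of length at most $m-2$. Left multiplication by $\alpha_{j-1}$ sends them to distinct basis elements, with one possible exception: the longest, which ends at $j-2$, goes to $\omega_{j-2}$. This is zero only in (M3), where $j-2$ is not old.

The remaining basis elements of $P_{j-1}\oplus P_{c_j}$ are $e_{j-1},\beta_{j-2},e_{c_j},\gamma_j$, and the last does not end at an old vertex. So all the maps in question have degree zero, and they have the basis
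$$g_j:P_{j-1}\to C_j,\qquad g_j\beta_{j-2}:P_{c_{j-2}}\to C_j,\qquad \ell_j:P_{c_j}\to C_j .$$

**(ii) Maps from $C_j$ to shifts of projectives.** These form the cohomology of the complex
$$\Lambda e_{j-1}\oplus\Lambda e_{c_j}\to\Lambda e_j,\qquad(x,y)\mapsto x\alpha_{j-1}+y\gamma_j,$$
placed in degrees $0$ and $1$. The cokernel is $Ke_j$.

The source has as basis the central paths to $j-1$ of length at most $m-2$, together with $e_{c_j},\beta_j,\gamma_{j+1}\beta_j$. Let $p_j$ be the longest of these central paths; it starts at $j+1$. The images are distinct basis elements, except that
$$p_j\alpha_{j-1}=\beta_j\gamma_j\quad(\text{which is }0\text{ if }w_j=0),\qquad \gamma_{j+1}\beta_j\gamma_j=0.$$
So the kernel has a basis consisting of
$$h_j=(p_j,-\beta_j):C_j\to P_{j+1},$$
which is always present, and, if $w_{j+1}\neq0$, of $\gamma_{j+1}h_j=(0,-\gamma_{j+1}\beta_j)$. Here we use that $w_{j+1}\ne0$ implies $w_j\ne0$.

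**(iii) Maps from $C_k$ to shifts of $C_j$, for $j,k\in J$.** By (ii):

- $\operatorname{Hom}(C_k,P_j[i])$ is $K$ for $(k,i)=(j,1)$ and is zero otherwise;
- $\operatorname{Hom}(C_k,(P_{j-1}\oplus P_{c_j})[i])$ is $Kh_k$ for $(k,i)=(j-2,0)$ and is zero otherwise.

The long exact sequence of (3) shows that all the maps in question have degree zero. They have as basis the identities and, in (M3), the maps $g_jh_{j-2}$.

Thus $T$ is a tilting complex. To identify $\operatorname{End}T$, label the vertices of $\Lambda'$ by those of $\Lambda$. Each $j\in J$ becomes the tip of a spike over a new central arrow $j-1\to j+1$, and in (M1) the new line is $j\to c_j$. Send
$$(j-1\to j+1)\mapsto\alpha_{j-1}\alpha_j,\quad (j+1\to j)\mapsto h_j,\quad (j\to j-1)\mapsto g_j,\quad (j\to c_j)\mapsto\ell_j,$$
and send every other arrow to itself.

The three relations at a new spike hold because $h_jg_j=p_j$ and, by (i) and (ii),
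$$\operatorname{Hom}(P_{j+1},C_j)=0=\operatorname{Hom}(C_j,P_{j-1}).$$
The other relations of $\Lambda'$ become relations of $\Lambda$. We obtain a homomorphism $\Lambda'\to\operatorname{End}T$.

Take the path basis of $\Lambda'$ given by (B) and (1). Its elements with an endpoint in $J$ map bijectively to the bases found in (i)–(iii). Its other elements map bijectively, up to sign, to the basis paths of $\Lambda$ between old vertices; in (M1) this uses $h_j\ell_j=-\beta_j$.

Hence $\Lambda'\cong\operatorname{End}T$, and (E2) gives an equivalence matching all old vertices. ∎

## 6. Proof of the theorem

### Reduction to standard form

By (E1) and Corollary 4, only wheels remain. All our moves preserve the number $n$ of vertices.

The wheel $0^n$ is form (d₁) if $n$ is odd. If $n$ is even, (M3) turns it into a form (c) or (d₂).

Suppose now that some letter is nonzero. Apply (M1) and (M2) from left to right as long as possible. This stops, since each move shortens the word. At that point every maximal run of zeros has length exactly two. If there are no zeros, (M0) gives a form (c) or (d₂).

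Otherwise the word consists of $k\ge1$ groups of nonzero letters, each followed by $0,0$. Passing to the opposite algebra reverses the word and preserves the numbers of lines and triangles in each branch. It also preserves derived equivalence. So the mirror image of (M2) holds too, and together they give
$$(\dots,X,1,0,0,Y,\dots)\sim(\dots,X,0,0,0,0,Y,\dots)\sim(\dots,X,0,0,1,Y,\dots).\tag{4}$$

Number the groups cyclically, starting anywhere, and let $R_i$ be the product of the letters of group $i$. For $i=2,\dots,k$ in turn, use (M0) to write group $i$ as $(R_i,1,\dots,1)$, and use (4) to pass its trailing letters $1$ to the next group. Finally use (M0) to write group 1 as $(1^b,R_1)$. The result is
$$(1^b,R_1,0,0,\dots,R_k,0,0).$$
The first group was chosen arbitrarily, so rotating $(R_1,\dots,R_k)$ does not change the derived class.

For $n>4$ this is form (d₃). For $n=4$ it is $(1,0,0)$, which is isomorphic to form (b) with $s=t=0$.

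### Distinguishing the forms

The Cartan matrix $C_A$ is the Gram matrix of the Euler form on $K_0(\operatorname{per}A)$, so its determinant is a derived invariant. If $e_oAe_o=e_oBe_o=K$, then
$$\det C_{A\vee B}=\det C_A\cdot\det C_B.\tag{5}$$
Indeed, the entries of $C_{A\vee B}$ satisfy $c_{oo}=1$ and, by (1), $c_{uv}=c_{uo}c_{ov}$ when $u$ and $v$ lie on different sides of $o$. Clearing the row and column of $o$ therefore leaves two diagonal blocks. These are the blocks that the same operation leaves in $C_A$ and $C_B$.

A line has determinant $1$. The Cartan matrix of $0^r$ is the all-ones matrix minus a cyclic permutation matrix. Its eigenvalues are $r-1$ and the numbers $-\theta$ with $\theta^r=1\ne\theta$. The latter have product $1$, so the determinant is $r-1$. Thus $\Delta=0^3$ has determinant $2$, and $1^b$ has determinant $2b-1$ by (M3).

For Type II with trivial branches, the vertex order $c',a_1,a_2,c''$ gives
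$$\det\begin{pmatrix}1&1&1&1\\0&1&0&1\\0&0&1&1\\1&0&0&1\end{pmatrix}=2 .$$

By (5), the forms have the following determinants.

| Form | (a) | (b) | (c) | (d₂) |
|---|---|---|---|---|
| $\det C$ | $1$ | $2^{t+1}$ | $3\cdot2^t$ | $(2b-1)2^t$, with $b\geq3$ |

Among these forms, the determinant determines the family, $b$ and $t$. The rank $n$ of $K_0$ then determines $s$.

It remains to separate (d₁), which is a self-injective Nakayama algebra with $n$ odd. For odd $n$, every form in the table has a line $u\to v$ in its branch, since $s$ is odd in (b), (c) and (d₂). By (1), right multiplication by this arrow is injective on $Ae_u$. So the simple module at $u$ does not embed in $A$, and $A$ is not self-injective. By (E4), it is not derived equivalent to (d₁). ∎
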